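# A short proof of the universality of Ising spin correlations on isoradial graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chelkak, Izyurov and Mahfouf proved that the rescaled two-point function of the critical and massive Z-invariant Ising model has a rotationally invariant limit that does not depend on the isoradial graph, constant factor included. We give a short proof. A discrete Laplace transform of the spin–disorder correlation satisfies a difference equation in one complex variable. Liouville's theorem then gives an exact series for the off-critical correlation on every isoradial graph with bounded angles. The massive limit follows by dominated convergence, and the critical limit by monotonicity in the temperature.

## 1. Introduction

### 1.1. The theorem

Let $\Lambda$ be an edge-to-edge tiling of $\mathbb C$ by rhombi of side $\delta$, all of whose angles are at least $2\theta_0>0$. Its vertices split into two colour classes. Each class, with the diagonals of the rhombi as edges, is an isoradial graph, and the two graphs are dual. For an edge $e$, let $2\theta_e$ be the angle of its rhombus at the endpoints of $e$.

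For $q\in(-1,1)$, let $k$ be the elliptic modulus with nome $|q|$, and let $k',K,K'$ have their usual meanings. The Z-invariant Ising model with parameter $q$, on either colour class, has couplings

$$
\sinh 2J_e=\begin{cases}\operatorname{sc}(2K\theta_e/\pi\mid k),&q\le0,\\ k'\operatorname{sc}(2K\theta_e/\pi\mid k),&q\ge0.\end{cases}
$$

These are the weights of [CIM]. The model is critical at $q=0$ and ordered for $q<0$. We write $\langle\cdot\rangle_q$ for the infinite-volume limit with free or with plus boundary conditions. Both theorems below hold for either choice.

For $\rho>0$ put $F_0=1$ and

$$
F_n(\rho)=\frac1{n!}\int_{\mathbb R^n}\prod_{j<l}\tanh^2\frac{t_j-t_l}{2}\;\prod_{j=1}^n e^{-\rho\cosh t_j}\,\frac{dt_j}{2\pi}.
$$

Throughout, the superscripts "ev" and "odd" denote sums over even and odd $n\ge0$. Let $C_\sigma=2^{1/6}e^{\frac32\zeta'(-1)}$ and

$$
\Xi(r,m)=\begin{cases}
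C_\sigma^{-2}(8|m|)^{1/4}F^{\rm ev}(2|m|r),&m<0,\\
r^{-1/4},&m=0,\\
C_\sigma^{-2}(8m)^{1/4}F^{\rm odd}(2mr),&m>0.
\end{cases}
$$

**Theorem 1.** *Fix $\theta_0>0$, $r>0$ and $m\in\mathbb R$. Let $\delta\to0$. For each $\delta$ take any tiling as above, two vertices $x,y$ of the same colour and a parameter $q$, such that $|x-y|\to r$ and $2q/\delta\to m$. Then*

$$
\delta^{-1/4}\langle\sigma_x\sigma_y\rangle_q\longrightarrow C_\sigma^2\,\Xi(r,m).
$$

*Moreover, $\Xi(r,m)\sim r^{-1/4}$ as $r\to0$, for every $m$.*

This is the main theorem of [CIM] (Theorem 1.1 there), with $\Xi$ written explicitly. Since the tilings are arbitrary, the convergence is uniform over all tilings with a given $\theta_0$.

### 1.2. Previous work

On the square lattice, the functions $F^{\rm ev}$ and $F^{\rm odd}$ go back to Wu, McCoy, Tracy and Barouch [WMTB]. Palmer and Tracy [PT] proved convergence of the scaling limit. The constant in the short-distance asymptotics was found by Tracy [Tr], and a shorter derivation was given by Bothner [Bo]. Bounded domains were treated in [CHI] at criticality and in [Pa] in the massive case.

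For general Z-invariant lattices, Baxter [Ba] argued that the correlation depends only on the rapidities of the lines separating the two spins. This led, in the physics literature, to determinant and Pfaffian formulas [AP, RM], to the scaling form [AJP], and to difference equations derived from corner transfer matrices [FJMMN].

The only proof of Theorem 1 known to me is that of [CIM]. It first proves convergence of spinor observables in bounded domains. This needs a regularity theory for massive s-holomorphic functions, Riemann-type boundary value problems, and asymptotics of discrete branching kernels. It then reaches the full plane by Russo–Seymour–Welsh estimates, and identifies the constant by gluing different lattices together. That method also gives results in bounded domains, which are not reproved here.

### 1.3. What is new

Our proof uses none of those tools. It rests on an exact formula. For $0<q<1$ put

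$$
S(z)=\sqrt{k'}\,\operatorname{sn}(Kz/\pi\mid k'),\qquad L=\frac{2\pi K'}{K}=2\log\frac1q,\qquad c=\frac{S'(0)}\pi=\frac{\sqrt{k'}K}{\pi^2}.
$$

For $M$ even and $\alpha_1,\dots,\alpha_M\in(-\frac\pi2,\frac\pi2)$, put $I_0=1$ and

$$
I_n(\alpha_1,\dots,\alpha_M)=\frac{c^n}{n!}\int_{[0,L]^n}\prod_{j<l}S(t_j-t_l)^2\;\prod_{j=1}^n\Big(\prod_{p=1}^M S(t_j-i\alpha_p)\Big)dt_j .
$$

**Theorem 2.** *Let $0<q<1$. Let $x\ne y$ be vertices of the same colour, joined in $\Lambda$ by a path with steps $\delta e^{i\alpha_1},\dots,\delta e^{i\alpha_M}$, where $|\alpha_p|\le\frac\pi2-\theta_0$. Then*

$$
\langle\sigma_x\sigma_y\rangle_{-q}=\sqrt k\;I^{\rm ev}(\alpha_1,\dots,\alpha_M),\qquad
\langle\sigma_x\sigma_y\rangle_{q}=\sqrt{k/k'}\;I^{\rm odd}(\alpha_1,\dots,\alpha_M).
$$

After a rotation such a path always exists (Lemma 3). Series of this shape are classical on the square lattice [PT]. The new contributions are a direct proof of the formula on an arbitrary isoradial graph with bounded angles (Sections 4 and 5), and the deduction of all of Theorem 1 from it (Section 3).

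Several ingredients are borrowed, and we reprove what we need of them. The spin–disorder observable comes from [KC, CHI, CIM], and the discrete exponentials from [Me, Ke, BTR]. Integrating the product of two solutions of the propagation equation is Smirnov's idea [Sm]. Integrating along rays a closed form that depends on a spectral parameter is in the spirit of [Fo]. Monotonicity in the temperature is used in [CIM] to pass from the critical model to the massive one; we use it in the opposite direction.

### 1.4. Results used without proof

We use Griffiths' inequalities, Kramers–Wannier duality, standard facts about Fredholm determinants, and textbook identities for Jacobi functions [DLMF, Ch. 22]. To identify constants we use two classical results on the homogeneous model on $\mathbb Z^2$ with coupling $J$. Both are also inputs of [CIM]; see [MW], or [CHM] for short proofs.

* **Onsager–Yang.** If $\sinh 2J>1$, then $\langle\sigma_{(0,0)}\sigma_{(n,n)}\rangle\to(1-\sinh^{-4}2J)^{1/4}$.
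* **Wu.** If $\sinh 2J=1$, then $\langle\sigma_{(0,0)}\sigma_{(n,n)}\rangle\sim C_\sigma^2(2n)^{-1/4}$.

## 2. Preliminaries

### 2.1. Elliptic functions

Let $0<q<1$. Besides $S$ we use

$$
A_\bullet(z)=\sqrt{k'}\,\operatorname{cn}(Kz/\pi\mid k'),\qquad A_\circ(z)=\operatorname{dn}(Kz/\pi\mid k').
$$

All three functions have their poles at $i\pi+L\mathbb Z+2\pi i\mathbb Z$. The function $S$ is odd, with simple zeros at $L\mathbb Z+2\pi i\mathbb Z$, and $|S|\le\sqrt{k'}$ on $\mathbb R$. A shift by $L$ multiplies $(S,A_\bullet,A_\circ)$ by $(-1,-1,1)$, and a shift by $2\pi i$ multiplies them by $(1,-1,-1)$. Also

$$
S(z)S(z\pm i\pi)=1,\qquad S(z)A_\circ(z-i\pi)=iA_\bullet(z).\tag{1}
$$

Suppose $\sinh2J=\operatorname{sc}(2K\theta/\pi\mid k)$. Jacobi's imaginary transformation gives $S(2i\theta)=i\sqrt{k'}\sinh2J$ and $A_\bullet(2i\theta)=\sqrt{k'}\cosh 2J$. So the addition formula $\operatorname{cn}(u+v)=\operatorname{cn}u\operatorname{cn}v-\operatorname{sn}u\operatorname{sn}v\operatorname{dn}(u+v)$ reads

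$$
A_\bullet(z\pm2i\theta)=\cosh 2J\;A_\bullet(z)\mp i\sinh 2J\;S(z)A_\circ(z\pm2i\theta).\tag{2}
$$

Since $S(L/2+t)=\sqrt{k'}/\operatorname{dn}(iKt/\pi\mid k)$, the product formula for $\operatorname{dn}$ gives

$$
S(L/2+t)=\prod_{n=1,3,5,\dots}\frac{(1-q^ne^{t})(1-q^ne^{-t})}{(1+q^ne^{t})(1+q^ne^{-t})}.\tag{3}
$$

If $|w|\le1$ and $\operatorname{Re}w\ge0$, then $\left|\frac{1-w}{1+w}\right|^2=1-\frac{4\operatorname{Re}w}{|1+w|^2}\le e^{-\operatorname{Re}w}$. Hence, for real $t$ and $\alpha$,

$$
|S(L/2+t-i\alpha)|\le e^{-q\cosh t\cos\alpha}\qquad(|t|\le L/2,\ |\alpha|\le\pi/2).\tag{4}
$$

In particular, $|S|\le e^{-q\cos\omega}$ on the whole strip $|\operatorname{Im}z|\le\omega$, for $\omega\le\pi/2$.

Expand the logarithm of (3) for $S(2i\theta_e)$ and for $S(L/2)=\sqrt{k'}$. This gives, for both signs of $q$,

$$
\log\sinh2J_e=\log\tan\theta_e-4\sum_{j=1,3,5,\dots}\frac{q^j+q^{2j}\cos 2j\theta_e}{j\,(1-q^{2j})}.
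$$

The right side changes sign under $(q,\theta_e)\mapsto(-q,\frac\pi2-\theta_e)$. So the models with parameters $q$ and $-q$ on opposite colours are Kramers–Wannier dual.

For $|\gamma|\le1$, the function $p\mapsto(p+\gamma p^2)/(1-p^2)$ has derivative $(1+2\gamma p+p^2)/(1-p^2)^2>0$ on $(-1,1)$. So $J_e$ decreases in $q$, and by Griffiths' inequality

$$
q\mapsto\langle\sigma_x\sigma_y\rangle_q\ \text{ is positive and non-increasing on }(-1,1).\tag{5}
$$

### 2.2. Monotone paths

Call a path in $\Lambda$ *$\phi$-monotone* if every step makes an angle at most $\frac\pi2-\theta_0$ with $e^{i\phi}$. Consecutive edges at a vertex make an angle at most $\pi-2\theta_0$. Therefore every $\phi$-monotone path, including a single vertex, extends to a bi-infinite one. A bi-infinite $\phi$-monotone path is a graph over the line $e^{i\phi}\mathbb R$.

**Lemma 3.** *Any two vertices $x,y$ are joined by a $\phi$-monotone path, for some $\phi$.*

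*Proof.* Let $B$ be the set of $\phi\in\mathbb R/2\pi\mathbb Z$ for which some bi-infinite $\phi$-monotone path through $x$ has $y$ on it or on its left. The set $B$ is closed, by a diagonal argument, since degrees are finite. Reversing paths shows that $B+\pi$ is the corresponding set for "right". These two closed sets cover the circle, so they share a point $\phi$, and then also $\phi+\pi$.

After a rotation we may therefore assume that $\phi=0$, that $\operatorname{Re}x\le\operatorname{Re}y$, and that $y$ lies weakly between two $0$-monotone paths through $x$. A bi-infinite $0$-monotone path through $y$ must meet one of them at a vertex with real part in $[\operatorname{Re}x,\operatorname{Re}y]$. Concatenate the two paths at that vertex. ∎

## 3. Theorem 2 implies Theorem 1

**The case $m\ne0$.** We use $S,L,c$ for the nome $|q|$, and put $\rho=2|m|r$. By Lemma 3, after a rotation there is a path as in Theorem 2, and it has $M=O(1/\delta)$ steps. Write $y-x=|y-x|e^{i\psi_\delta}$ with $|\psi_\delta|\le\frac\pi2-\theta_0$. It suffices to consider subsequences along which $\psi_\delta\to\psi$. The steps add up to $y-x$, so

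$$
\sum_{p}\cosh(t-i\alpha_p)=\delta^{-1}|y-x|\cosh(t-i\psi_\delta).
$$

By (3), $S(L/2+t)=\exp(-4|q|\cosh t+O(|q|^3))$ for bounded complex $t$. Hence, for each real $t$,

$$
\prod_pS(L/2+t-i\alpha_p)\longrightarrow e^{-\rho\cosh(t-i\psi)} .
$$

By (4), this product is bounded in modulus by $e^{-\varepsilon\cosh t}$ for $|t|\le L/2$, with $\varepsilon>0$ independent of $\delta$. Moreover $L\to\infty$, $c\to1/2\pi$, $S(t)\to\tanh(t/2)$, and $|S|\le1$ on $\mathbb R$.

Shift every variable in $I_n$ by $L/2$. Dominated convergence gives

$$
I_n\longrightarrow\frac1{n!}\int_{\mathbb R^n}\prod_{j<l}\tanh^2\frac{t_j-t_l}{2}\prod_je^{-\rho\cosh(t_j-i\psi)}\frac{dt_j}{2\pi},
$$

and $|I_n|\le C^n/n!$ with $C$ independent of $\delta$. Replace $i\psi$ in this integral by a complex variable $s$. The result is holomorphic for $|\operatorname{Im}s|<\pi/2$, and it is constant for real $s$ by translation invariance. So the limit is $F_n(\rho)$.

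Finally, $k'\to1$ and $\sqrt k\sim2|q|^{1/4}\sim(8|m|\delta)^{1/4}$. This proves the convergence for $m\neq0$.

**The case $m=0$, and the limit $r\to0$.** We first show that

$$
0\le F^{\rm ev}(\rho)-F^{\rm odd}(\rho)\le1.\tag{6}
$$

By Cauchy's determinant formula, $\prod_{j<l}\tanh^2\frac{t_j-t_l}2=\det\big[\operatorname{sech}\frac{t_j-t_l}2\big]$. So $F^{\rm ev}-F^{\rm odd}$ is the Fredholm determinant $\det(1-G)$ of the kernel

$$
G(s,t)=e^{-\frac\rho2\cosh s}\;\frac1{2\pi}\operatorname{sech}\frac{s-t}2\;e^{-\frac\rho2\cosh t}.
$$

The Fourier transform of $\frac1{2\pi}\operatorname{sech}\frac t2$ is $\operatorname{sech}\pi\xi\in(0,1]$, so $0\le G\le1$ on $L^2(\mathbb R)$. The kernel is continuous and its diagonal is integrable, so $G$ is trace class. Its eigenvalues lie in $[0,1]$, which gives (6).

Now suppose $2q/\delta\to0$, and fix any $\rho>0$. For small $\delta$, the parameter $q$ lies between the two values $\pm\rho\delta/4r$. By (5) and the case $m\neq0$, every limit point of $(r/\delta)^{1/4}\langle\sigma_x\sigma_y\rangle_q$ lies in the interval

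$$
\big[(4\rho)^{1/4}F^{\rm odd}(\rho),\ (4\rho)^{1/4}F^{\rm ev}(\rho)\big].\tag{7}
$$

This applies in particular to the tiling by squares, with $q=0$ and $y-x=2n\delta$. So, by Wu's asymptotics, the interval contains $C_\sigma^2$. By (6) its length is at most $(4\rho)^{1/4}$. Letting $\rho\to0$ shows that every limit point equals $C_\sigma^2$.

For $m\neq0$, the number $C_\sigma^2r^{1/4}\Xi(r,m)$ is an endpoint of (7) with $\rho=2|m|r$. Hence

$$
|r^{1/4}\Xi(r,m)-1|\le C_\sigma^{-2}(8|m|r)^{1/4},
$$

which tends to $0$ with $r$. ∎

## 4. A difference equation from the lattice

It remains to prove Theorem 2. Take $\delta=1$ and $0<q<1$. Put the model with parameter $-q$ on one colour, called black. Put the model with parameter $q$ on the other colour, called white. Give one of them free and the other plus boundary conditions, in either order, so that they are dual. For $x,y$ of the same colour, let $\tau(x,y)$ be the correlation in the corresponding model. From now on $\langle\cdot\rangle$ refers to the black model.

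Let $\Gamma=(x_j)_{j\in\mathbb Z}$ be a $0$-monotone path with $x_0$ black. Write $x_j-x_{j-1}=e^{i\alpha_j}$ with $|\alpha_j|\le\frac\pi2-\theta_0$. Fix an odd $N\ge1$ and put

$$
a=x_0\ \text{(black)},\qquad b=x_N\ \text{(white)},\qquad E(t)=\prod_{j=1}^NS(t-i\alpha_j).
$$

Note that $E(t+L)=-E(t)$. By a *solution* we mean a $2L$-periodic function $h$, continuous on the strip $|\operatorname{Im}z|\le\pi$ and holomorphic inside it, such that

$$
h(t+i\pi)-h(t-i\pi)=-2i\,E(t)\,h(t)\qquad(t\in\mathbb R).\tag{8}
$$

Let $\alpha_N^*$ be one of the numbers $\alpha_N\pm\pi$ that lies in $[-\pi,\pi]$.

**Proposition 4.** *There is a solution $h=g+f$, with $g(z+L)=g(z)$ and $f(z+L)=-f(z)$, such that*

$$
g(i\alpha_{N+1})=\tau(x_0,x_{N+1}),\qquad g(i\alpha_N^*)=\tau(x_0,x_{N-1}),\qquad f(i\alpha_0)=\sqrt{k'}\,\tau(x_{-1},x_N).
$$

The rest of this section proves the proposition.

### 4.1. The spin–disorder observable

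Let $H^+$ and $H^-$ be the closed regions above and below $\Gamma$. Each is a simply connected union of rhombi. Let $\arg^+$ take values in $(-\frac\pi2,\frac{3\pi}2)$ and $\arg^-$ in $(-\frac{3\pi}2,\frac\pi2)$. For $p\in\Gamma$, the function $\arg^\pm(\cdot-p)$ is continuous on $H^\pm\setminus\{p\}$.

A *disorder line* to a white vertex $v$ is a polygonal curve $\lambda$ from $b$ to $v$ that avoids black vertices and crosses black edges transversally. Let $\mu_\lambda=\prod e^{-2J_{uu'}\sigma_u\sigma_{u'}}$, the product being over the black edges $uu'$ crossed an odd number of times.

Suppose $\lambda,\lambda'$ both end at $v$. Let $w(p)$ be the winding number about $p$ of $\lambda$ followed by the reverse of $\lambda'$. Then, for every black vertex $u$,

$$
\langle\mu_\lambda\rangle=\tau(b,v),\qquad
\langle\sigma_a\sigma_u\mu_\lambda\rangle=(-1)^{w(a)+w(u)}\langle\sigma_a\sigma_u\mu_{\lambda'}\rangle.\tag{9}
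$$

The first identity is Kramers–Wannier duality. The second follows by flipping the spins at which $w$ is odd. Both hold in large finite volumes, and they pass to the limit because $\mu_\lambda$ is a local function.

For $\lambda\subset H^\pm$ and $p\in H^\pm\setminus\lambda$, continue $\arg(p-\zeta)$ as $\zeta$ runs along $\lambda$, starting from $\arg^\pm(p-b)$. Call the final value $\vartheta^\pm(p,\lambda)$. It is a value of $\arg(p-v)$.

A *step* is a pair $(x,\alpha)$, with $\alpha\in\mathbb R$, such that $[x,x+e^{i\alpha}]$ is an edge of $\Lambda$. We define a function $X^\pm$ on the steps in $H^\pm$. For an edge with black end $u$ and white end $v$, choose a disorder line $\lambda\subset H^\pm$ to $v$. Put $\vartheta=\vartheta^\pm(u,\lambda)$, and set

$$
X^\pm(v,\vartheta)=X^\pm(u,\vartheta-\pi)=\langle\sigma_a\sigma_u\mu_\lambda\rangle,\qquad X^\pm(x,\alpha+2\pi)=-X^\pm(x,\alpha).\tag{10}
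$$

This does not depend on $\lambda$. Indeed, a loop in $H^\pm$ has $w(a)=0$, and changing $\lambda$ changes $\vartheta$ by $2\pi w(u)$, which matches (9). Also $|X^\pm|\le\langle\mu_\lambda\rangle\le1$.

**Lemma 5.**

(a) *Consider a rhombus in $H^\pm$ with black vertices $u$ and $u'=u+e^{i\alpha}+e^{i\beta}$, and white vertices $v=u+e^{i\alpha}$ and $v'=u+e^{i\beta}$, where $0<\beta-\alpha<\pi$. Let $X_1,X_2,X_3,X_4$ be the values of $X^\pm$ at $(u,\alpha),(v,\beta),(u,\beta),(v',\alpha)$. Put $\mathrm{ch}=\cosh 2J_{uu'}$ and $\mathrm{sh}=\sinh 2J_{uu'}$. Then*

$$
X_3=\mathrm{ch}\,X_1-\mathrm{sh}\,X_2,\qquad X_4=\mathrm{ch}\,X_2-\mathrm{sh}\,X_1 .
$$

(b) *On the edge $x_{j-1}x_j$ we have $X^+=-X^-$ if $1\le j\le N$, and $X^+=X^-$ otherwise.*

(c) *For $u\in\{x_{N-1},x_{N+1}\}$ we have $X^\pm(b,\arg^\pm(u-b))=\tau(a,u)$. Also $X^\pm(a,\alpha_0\pm\pi)=\pm\tau(x_{-1},b)$.*

*Proof.* (a) We drop the superscript $\pm$. Let $\lambda$ be a disorder line to $v$, and let $n$ be the number of times it crosses $uu'$. Let $\lambda'$ be $\lambda$ followed by the segment $[v,v']$. Shifting $\alpha$ and $\beta$ by a common multiple of $2\pi$, we may assume $\vartheta(u,\lambda)=\alpha+\pi$.

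As $p$ moves along the diagonal from $u$ to $u'$, the value $\vartheta(p,\lambda)$ is continuous except for a jump of $\pm2\pi$ at each crossing. So, modulo $4\pi$,

$$
\vartheta(u',\lambda)\equiv\beta+2\pi n,\qquad \vartheta(u,\lambda')\equiv\beta+\pi,\qquad\vartheta(u',\lambda')\equiv\alpha+2\pi n .
$$

With $\sigma'=(-1)^n\sigma_{u'}$, the numbers $X_1,X_2,X_3,X_4$ are therefore

$$
\langle\sigma_a\sigma_u\mu_\lambda\rangle,\quad\langle\sigma_a\sigma'\mu_\lambda\rangle,\quad\langle\sigma_a\sigma_u\mu_{\lambda'}\rangle,\quad\langle\sigma_a\sigma'\mu_{\lambda'}\rangle .
$$

Now use $\mu_{\lambda'}=\mu_\lambda(\mathrm{ch}-\mathrm{sh}\,\sigma_u\sigma')$.

(b) Let $u,v$ be the black and white ends of the edge, and let $\lambda^\pm\subset H^\pm$ be disorder lines to $v$. Write $\prec$ for the order along $\Gamma$. For distinct $p,p'\in\Gamma$ we have $\arg^+(p'-p)-\arg^-(p'-p)=2\pi\mathbf 1_{p'\prec p}$. So, for the pair $\lambda^+,\lambda^-$,

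$$
w(a)=\mathbf 1_{v\prec a},\qquad \vartheta^+(u,\lambda^+)-\vartheta^-(u,\lambda^-)=2\pi\big(w(u)+\mathbf 1_{u\prec b}\big).
$$

By (9) and (10), $X^+=(-1)^{\mathbf 1_{v\prec a}+\mathbf 1_{u\prec b}}X^-$. The exponent is odd exactly when $1\le j\le N$.

(c) For the first identity take the constant curve at $b$. For the second, let $\lambda\subset H^\pm$ end at $x_{-1}$. Along $\lambda$, the continued value of $\arg(a-\zeta)$ is $\arg^\pm(\zeta-a)\pm\pi$. So $\vartheta^\pm(a,\lambda)-\pi$ equals $\alpha_0+\pi$ for the upper sign and $\alpha_0-3\pi$ for the lower sign. Apply (9) and (10). ∎

### 4.2. Its Laplace transform

For black $x$ put $A_x=A_\bullet$ and $\epsilon_x=i$. For white $x$ put $A_x=A_\circ$ and $\epsilon_x=-i$.

A *$\phi$-ray* is a path $y_0,y_1,\dots$ in $\Lambda$ with $y_{n+1}-y_n=e^{i\beta_n}$, where the real numbers $\beta_n$ satisfy $\sup_n|\beta_n-\phi|<\pi/2$. For a $\phi$-ray in $H^\pm$ starting at $x$, and for $\operatorname{Im}z=\phi$, define

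$$
f_x^\pm(z)=\sum_{n\ge0}X^\pm(y_n,\beta_n)\,A_{y_n}(z-i\beta_n)\prod_{j<n}\epsilon_{y_j}S(z-i\beta_j).\tag{11}
$$

By (4) and $|X^\pm|\le1$, the series converges geometrically, uniformly in a horizontal strip around the line $\operatorname{Im}z=\phi$. Every term is $L$-periodic if $x$ is white, and $L$-antiperiodic if $x$ is black.

**Lemma 6.** *Let $\pm\phi\in[0,\pi]$. Every vertex $x\in H^\pm$ is the start of a $\phi$-ray in $H^\pm$, and the sum (11) does not depend on the ray.*

A $\phi$-ray is also a $\phi'$-ray for $\phi'$ near $\phi$. So the lemma shows that $f_x^\pm$ is well defined and continuous on the strip $0\le\pm\operatorname{Im}z\le\pi$, and holomorphic inside it.

*Proof.* We treat $H^+$; the other case is the same. Fix $z$ with $\operatorname{Im}z=\phi$. By continuity we may assume $\operatorname{Re}z\notin L\mathbb Z$, so that no zeros or poles occur below.

*Step 1: the series integrates a closed form.* Define a function $\mathcal E$ on vertices by $\mathcal E(x)=1$ and

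$$
\mathcal E(y+e^{i\alpha})=\epsilon_yS(z-i\alpha)\,\mathcal E(y).
$$

This rule is consistent under reversal of an edge, by (1). It is consistent around a rhombus because opposite sides are parallel. On oriented edges of $H^+$ put

$$
\Omega(y\to y+e^{i\alpha})=X^+(y,\alpha)\,A_y(z-i\alpha)\,\mathcal E(y).
$$

This is unchanged by $\alpha\mapsto\alpha+2\pi$. By (10) and the second identity in (1), it changes sign when the edge is reversed.

For the rhombus of Lemma 5(a), put

$$
\begin{aligned}
Y_1&=A_\bullet(z-i\alpha),&\qquad Y_2&=iS(z-i\alpha)A_\circ(z-i\beta),\\
Y_3&=A_\bullet(z-i\beta),& Y_4&=iS(z-i\beta)A_\circ(z-i\alpha).
\end{aligned}
$$

The two cases of (2) say that $Y_1=\mathrm{ch}\,Y_3-\mathrm{sh}\,Y_4$ and $Y_3=\mathrm{ch}\,Y_1+\mathrm{sh}\,Y_2$. Eliminating $Y_1$ gives $Y_2=\mathrm{ch}\,Y_4-\mathrm{sh}\,Y_3$. With Lemma 5(a), this yields

$$
X_1Y_1+X_2Y_2=X_3Y_3+X_4Y_4 .
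$$

Multiplied by $\mathcal E(u)$, the two sides are the sums of $\Omega$ along $u\to v\to u'$ and along $u\to v'\to u'$. So $\Omega$ is closed, and it has a primitive $P$ on the vertices of $H^+$. The sum of the first $n$ terms of (11) is $P(y_n)-P(x)$.

*Step 2: rays exist.* Fix $\omega\in[\frac\pi2-\theta_0,\frac\pi2)$. Call a step $(y,\beta)$ in $H^+$ *admissible* if $|\beta-\phi|\le\omega$. We claim that the admissible steps at each vertex form a non-empty fan, in which consecutive steps span a rhombus of $H^+$.

At an interior vertex this holds because consecutive edges make an angle at most $\pi-2\theta_0\le2\omega$. At $x_j\in\Gamma$, the angles of the edges in $H^+$ run from $\alpha_{j+1}$ to $\alpha_j+\pi$, with the same bound on the gaps. This range and the interval $[\phi-\omega,\phi+\omega]$ both lie in $(-\frac\pi2,\frac{3\pi}2)$. They intersect, because $\alpha_{j+1}\le\omega\le\phi+\omega$ and $\alpha_j+\pi\ge\pi-\omega\ge\phi-\omega$. The claim follows, and so rays exist.

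*Step 3: all rays give the same sum.* Let $R_n$ be the set of endpoints of admissible $n$-step paths from $x$. Call two vertices of $R_n$ *linked* if they are the ends of consecutive admissible steps from one vertex of $R_{n-1}$. Two linked vertices have a common admissible successor, namely the fourth vertex of their rhombus. The successors of a single vertex are connected by links. By induction, each $R_n$ is connected by links.

By (4), $|\mathcal E|\le\xi^{n-1}$ on $R_{n-1}$, where $\xi=e^{-q\cos\omega}<1$. So $P$ changes by $O(\xi^n)$ across a link in $R_n$. The areas of the rhombi are bounded below, so $|R_n|=O(n^2)$. Hence the oscillation of $P$ on $R_n$ is $O(n^2\xi^n)$, which tends to $0$.

Any two $\phi$-rays are admissible for a common $\omega$. Therefore they give the same sum. ∎

### 4.3. Proof of Proposition 4

Let $t$ be real. For $z=t$, use the rays that run forward along $\Gamma$; they lie in both $H^+$ and $H^-$. By Lemma 5(b), the coefficients $X^+$ and $X^-$ in (11) are opposite between $a$ and $b$, and equal after $b$. The product of the factors $\epsilon S$ from $a$ to $b$ is $iE(t)$. Hence

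$$
f_b^+(t)=f_b^-(t),\qquad f_a^+(t)+f_a^-(t)=2iE(t)f_b^+(t).\tag{12}
$$

For $z=t\pm i\pi$, use the rays in $H^\pm$ that run backward along $\Gamma$, with angles $\alpha_j\pm\pi$. For both signs the elliptic functions in (11) are evaluated at $t-i\alpha_j$. The two angles differ by $2\pi$, which gives an extra minus sign by (10). So the coefficients are now equal between $b$ and $a$, and opposite beyond $a$. The product of the factors $\epsilon S$ from $b$ to $a$ is $-iE(t)$. Hence

$$
f_a^+(t+i\pi)=-f_a^-(t-i\pi),\qquad f_b^+(t+i\pi)-f_b^-(t-i\pi)=-2iE(t)f_a^+(t+i\pi).\tag{13}
$$

On the strip $|\operatorname{Im}z|\le\pi$ define

$$
g(z)=\begin{cases}f_b^+(z),&\operatorname{Im}z\ge0,\\ f_b^-(z),&\operatorname{Im}z\le0,\end{cases}
\qquad
f(z)=\begin{cases}-f_a^-(z-i\pi),&\operatorname{Im}z\ge0,\\ f_a^+(z+i\pi),&\operatorname{Im}z\le0.\end{cases}
$$

By the first identities in (12) and (13), and Morera's theorem, both functions are holomorphic across $\mathbb R$. They have the required periodicity. The second identities in (12) and (13) become

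$$
f(t+i\pi)-f(t-i\pi)=-2iE(t)g(t),\qquad g(t+i\pi)-g(t-i\pi)=-2iE(t)f(t).
$$

Adding them shows that $g+f$ is a solution.

Finally, let $(x,\beta)$ be a step in $H^\pm$ with $\pm\beta\in[0,\pi]$. Use a $\beta$-ray that begins with this step. Since $S(0)=0$, only the first term of (11) survives at $z=i\beta$, so

$$
f_x^\pm(i\beta)=X^\pm(x,\beta)A_x(0).
$$

Apply this to $(b,\alpha_{N+1})$, to $(b,\alpha_N^*)$, and to $(a,\alpha_0\pm\pi)$ with the sign for which $\pm\alpha_0\le0$. Since $A_\circ(0)=1$ and $A_\bullet(0)=\sqrt{k'}$, Lemma 5(c) gives the three stated values. ∎

## 5. Solving the difference equation

Put $T_0=1$ and

$$
T_n(z)=\frac{c^n}{n!}\int\prod_{j<l}S(t_j-t_l)^2\prod_{j=1}^nE(t_j)S(t_j-z)\,dt_j,\qquad T=\sum_{n\ge0}T_n .
$$

Here each $t_j$ runs over $[0,L]+i\eta$, where $|\eta|\le\pi/4$ and $|\operatorname{Im}z-\eta|<\pi$. Since $N$ is odd, the integrand is $L$-periodic in each variable. So, by Cauchy's theorem, the choice of $\eta$ does not matter.

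The differences $t_j-t_l$ are real, so $|T_n(z)|\le C^n/n!$ locally uniformly in $z$. Thus $T$ is holomorphic for $|\operatorname{Im}z|<5\pi/4$. Clearly $T_n(z+L)=(-1)^nT_n(z)$. By the definition of $I_n$ and by (1),

$$
T_n(i\alpha)=I_n(\alpha_1,\dots,\alpha_N,\alpha)\quad(|\alpha|<\tfrac\pi2),\qquad T_n(i\alpha_N^*)=I_n(\alpha_1,\dots,\alpha_{N-1}).\tag{14}
$$

**Lemma 7.** *$T$ is a solution.*

*Proof.* By (1), $T_n(t+i\pi)$ and $T_n(t-i\pi)$ have the same integrand, in which $S(t_j-z)=1/S(t_j-t)$. We take $\eta=\pi/4$ in the first and $\eta=-\pi/4$ in the second.

Move the $n$ contours down one at a time. Modulo $L$, the $j$-th contour crosses only the simple pole $t_j=t$, which contributes $-2\pi i$ times the residue. In that residue, the factors involving $t_j$, together with the factors $1/S(t_l-t)$ for $l\ne j$, become

$$
\frac{E(t)}{S'(0)}\prod_{l\ne j}\frac{S(t_l-t)^2}{S(t_l-t)}=\frac{E(t)}{\pi c}\prod_{l\ne j}S(t_l-t).
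$$

The remaining variables now have no pole at $t$, so their contours can be moved to $[0,L]$. The $n$ contributions are equal, and their sum gives

$$
T_n(t+i\pi)-T_n(t-i\pi)=-2iE(t)T_{n-1}(t).
$$

Sum over $n\ge1$. ∎

**Lemma 8.** *Fix $\alpha_1,\dots,\alpha_N$. For all but countably many $q\in(0,1)$, every solution is a constant multiple of $T$.*

*Proof.* We use the Wronskian argument for second-order difference equations. The function $\check T(z)=T(z+L)$ satisfies (8) with $-E$ in place of $E$. For a solution $h$ and $0\le\operatorname{Im}z\le\pi$, put

$$
\begin{aligned}
W(z)&=h(z)T(z-i\pi)-h(z-i\pi)T(z),\\
V_h(z)&=h(z)\check T(z-i\pi)+h(z-i\pi)\check T(z).
\end{aligned}
$$

By (8), $W(t+i\pi)=-W(t)$ and $V_h(t+i\pi)=V_h(t)$ for real $t$. Both functions are $2L$-periodic, so they extend to bounded entire functions. By Liouville's theorem, $W=0$ and $V_h$ is constant. In particular $V_T$ is constant.

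From $W=0$ we get $V_T\,h=V_h\,T$. So it suffices to show that the constant

$$
V_T=2\Big[T^{\rm ev}(\tfrac{i\pi}2)\,T^{\rm ev}(-\tfrac{i\pi}2)-T^{\rm odd}(\tfrac{i\pi}2)\,T^{\rm odd}(-\tfrac{i\pi}2)\Big]
$$

vanishes for at most countably many $k\in(0,1)$.

This constant is real-analytic in $k$. To see this, take $\eta=0$ and substitute $t_j=Ls_j$ with $s_j\in[0,1]$. In a small complex neighbourhood of any $k_0\in(0,1)$, all factors are holomorphic in $k$ and uniformly bounded. The factors $S(L(s_j-s_l))$ keep modulus at most $1$ there, because at $k_0$ their modulus is at most $\sqrt{k_0'}<1$. So the series converge uniformly in that neighbourhood.

By (4), $|T_n(\pm i\pi/2)|\le(cL)^n/n!$. As $k\to1$ we have $cL=2\sqrt{k'}K'/\pi\to0$, and hence $V_T\to2$. Thus $V_T$ is not identically zero, and its zeros are isolated. ∎

**Proof of Theorem 2.** Fix $\Gamma$. Suppose first that $q$ avoids the exceptional sets of Lemma 8 for all odd $N$. For each $N$, the solution in Proposition 4 then equals $\kappa_NT$ for some constant $\kappa_N$. Separating the $L$-periodic and $L$-antiperiodic parts gives $g=\kappa_NT^{\rm ev}$ and $f=\kappa_NT^{\rm odd}$. By (14) and the symmetry of $I_n$ in its arguments,

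$$
\begin{aligned}
\tau(x_0,x_{N+1})&=\kappa_N\,I^{\rm ev}(\alpha_1,\dots,\alpha_{N+1}),\\
\tau(x_0,x_{N-1})&=\kappa_N\,I^{\rm ev}(\alpha_1,\dots,\alpha_{N-1}),\\
\sqrt{k'}\,\tau(x_{-1},x_N)&=\kappa_N\,I^{\rm odd}(\alpha_0,\dots,\alpha_N).
\end{aligned}\tag{15}
$$

Compare the first line for $N$ with the second line for $N+2$. Since $\tau>0$, we get $\kappa_{N+2}=\kappa_N$. The second line for $N=1$ reads $1=\kappa_1I^{\rm ev}(\varnothing)$. So every $\kappa_N$ equals $\kappa:=1/I^{\rm ev}(\varnothing)$, a positive number that depends only on $q$.

With $\kappa$ in place of $\kappa_N$, the right sides of (15) are continuous in $q$. The left sides are monotone in $q$ by (5). The two sides agree outside a countable set, so they agree for all $q\in(0,1)$.

To find $\kappa$, take the tiling by squares with all $\alpha_j=0$. There $\sinh^22J=\operatorname{sc}^2(K/2\mid k)=1/k'$ on black edges. By (4), $I^{\rm ev}(0,\dots,0)\to1$ as $N\to\infty$. The Onsager–Yang formula therefore gives $\kappa=(1-k'^2)^{1/4}=\sqrt k$.

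Finally, any path as in Theorem 2 extends to a bi-infinite $0$-monotone path $\Gamma$. For the parameter $-q$, call the colour of $x$ black, label $x=x_0$, and use the first line of (15). For the parameter $q$, call it white, label $x=x_{-1}$, and use the third line. Both boundary conditions were allowed for each colour. This proves Theorem 2, and with it Theorem 1. ∎

**Remark (Baxter's magnetization formula).** Let $0<q<1$. By Theorem 2 and (4), $\langle\sigma_x\sigma_y\rangle_{-q}\to\sqrt k$ as $|x-y|\to\infty$. The plus state is tail trivial, so $\langle\sigma_x\rangle^+_{-q}\langle\sigma_y\rangle^+_{-q}\to\sqrt k$ as $y\to\infty$, for each fixed $x$. Hence $\langle\sigma_x\rangle^+_{-q}$ does not depend on $x$ and equals $k^{1/4}$. This is a second result of [CIM]. By monotonicity the magnetization vanishes at the critical point, so the free and plus states coincide there.
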